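\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\RR{\mathfrak{R}}
\def\OO{\mathcal{O}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Mat{\mathrm{Mat}}
\def\GL{\mathrm{GL}}
\def\fchar{\mathrm{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Non-isogenous jacobians and Tate modules]
{Non-isogenous hyperelliptic jacobians and $2$-adic Tate modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(x)$ and $h(x)$ be separable polynomials of odd prime degree $n$ over a field of characteristic other than $2$, the first irreducible and the second reducible. Zarhin proved that if the jacobians of $y^2=f(x)$ and $y^2=h(x)$ are geometrically isogenous, then they have complex multiplication by $\Q(\zeta_n)$. We give a short proof: the multiplication by $\zeta_n$ is the action of a single Galois automorphism on the $2$-adic Tate module.

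The same automorphism yields Zarhin's companion theorem on irreducible polynomials with linearly disjoint splitting fields. Neither proof requires $2$ to be a primitive root modulo $n$.
\end{abstract}

\maketitle

\section{Definitions, notation and statements}

We fix a field $K$ with $\fchar(K)\ne 2$ and an algebraic closure $\bar K$, and denote the profinite group $\Aut(\bar K/K)$ by $\Gal(K)$. Homomorphisms, isogenies and simplicity of abelian varieties are always understood over $\bar K$. We put $\Hom^0(X,Y)=\Hom(X,Y)\otimes\Q$ and $\End^0(X)=\Hom^0(X,X)$. An abelian variety $X$ is {\sl of CM type with multiplication by} a number field $E$ if $[E:\Q]=2\dim X$ and $E$ embeds in $\End^0(X)$ with $1\mapsto 1$. It is {\sl supersingular} if it is isogenous to a power of a supersingular elliptic curve.

Let $f(x)\in K[x]$ be separable of odd degree $n=2g+1\ge3$. Its set of roots is $\RR_f\subset\bar K$, its splitting field is $K(\RR_f)$, and its Galois group $\Gal(f)$ is regarded as a permutation group of $\RR_f$. The smooth projective curve $C_f:y^2=f(x)$ has genus $g$, and $J(C_f)$ denotes its jacobian.

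The purpose of this note is to give short proofs of the main theorems of Zarhin's paper \cite{ZI}.

\subsection{Elliptic curves}
For $n=3$ the curve $C_f=J(C_f)$ is elliptic, and the results in question are as follows \cite[Th. 1.1 and 1.2]{ZI}.

\begin{thm}\label{ell1}
Let $f,h\in K[x]$ be separable cubics, with $f$ irreducible and $h$ reducible. If $C_f$ and $C_h$ are isogenous, then $\Q(\sqrt{-3})$ embeds in $\End^0(C_f)$ and in $\End^0(C_h)$. If, moreover, $\fchar(K)=0$, then both curves are isogenous to $y^2=x^3-1$.
\end{thm}

\begin{thm}\label{ell2}
Let $f,h\in K[x]$ be separable irreducible cubics with linearly disjoint splitting fields, and let $\Gal(f)=\mathbf S_3$. If $C_f$ and $C_h$ are isogenous, then $p=\fchar(K)>0$, $p\not\equiv1\pmod 3$, and both curves are supersingular.
\end{thm}

\subsection{Hyperelliptic jacobians}
In arbitrary prime degree, the main theorem reads as follows.

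\begin{thm}\label{CM}
Let $n$ be an odd prime and let $f,h\in K[x]$ be separable of degree $n$, with $f$ irreducible and $h$ reducible. If $J(C_f)$ and $J(C_h)$ are isogenous, then each of them is of CM type with multiplication by $\Q(\zeta_n)$.
\end{thm}

\begin{rem}
Zarhin proved this in \cite[Th. 1.12]{ZI} when $2$ is a primitive root modulo $n$, and in \cite[Th. 1.1]{ZII} in general; see \cite{ZS} for a superelliptic analogue. Given an isogeny $\phi$, both of his proofs pass to the fields of $4$-torsion points and use Silverberg's theorem \cite{Silverberg} to make the cocycle $s\mapsto{}^s\phi\circ\phi^{-1}$ (or its inverse) a homomorphism on a finite Galois group. A second argument shows that the image has order divisible by $n$. A third shows that an element of order $n$ generates a field.

We keep his idea of comparing $\phi$ with a conjugate, but use just one automorphism $\sigma$, taken from a Sylow pro-$n$ subgroup of $\Gal(K)$. Then $({}^\sigma\phi)^{-1}\phi$ acts on the $2$-adic Tate module as $\sigma$ itself, and its minimal polynomial can be read off. None of the three steps above is needed.
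\end{rem}

\begin{thm}\label{SS}
Let $n$ be an odd prime and let $f,h\in K[x]$ be separable and irreducible of degree $n$. Assume that $\Gal(f)$ is doubly transitive and that $K(\RR_f)$ and $K(\RR_h)$ are linearly disjoint over $K$. Then exactly one of the following holds.
\begin{enumerate}
\item $\Hom(J(C_f),J(C_h))=0$ and $\Hom(J(C_h),J(C_f))=0$.
\item $p=\fchar(K)>0$, both jacobians are supersingular, and either $p=n$ or $p$ has even order in $(\Z/n\Z)^*$. In particular, $n\nmid p-1$.
\end{enumerate}
\end{thm}

\begin{rem}
When $2$ is a primitive root modulo $n$, this is \cite[Th. 1.14]{ZI}. There the supersingularity is quoted from \cite[Th. 2.1]{Z03}, a criterion for abelian varieties with simple torsion modules that was later extended in \cite[Th. 2.1]{Z05}. The restriction on $p$ is obtained there from Brauer groups and local class field theory. We use neither criterion, and the restriction on $p$ becomes a dimension count. To our knowledge, the theorem is new for the remaining primes $n$.
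\end{rem}

\begin{proof}[Proof of Theorems \ref{ell1} and \ref{ell2} (modulo Theorems \ref{CM} and \ref{SS})]
Take $n=3$. For the last claim of Theorem \ref{ell1}, recall that in characteristic $0$ elliptic curves with complex multiplication descend to $\bar\Q$, and that two of them with the same endomorphism algebra are isogenous \cite[Prop. 4.9]{Shimura}.
\end{proof}

\begin{ex}
Let $K=\Q$ and $n=7$, so that $2$ is not a primitive root. Let $f=x^7-2$, and let $h$ define the cyclic subfield of degree $7$ in $\Q(\zeta_{29})$. The group $\Gal(f)$ consists of all affine permutations of $\F_7$. It is doubly transitive and has no quotient of order $7$, so the splitting fields are linearly disjoint. Theorem \ref{SS} gives $\Hom(J(C_f),J(C_h))=0$.
\end{ex}

Section \ref{tate} lists the textbook facts that we use and states three elementary lemmas. The theorems are deduced in Section \ref{proofs}, and the lemmas are proved in Section \ref{aux}. Theorem \ref{CM} needs only Subsections \ref{sub1} and \ref{sub2}.

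\section{Tate modules of hyperelliptic jacobians}\label{tate}

From now on $n=2g+1$ is an odd prime and
$$\Phi(t)=1+t+\dots+t^{n-1},\qquad \Q[t]/(\Phi)\cong\Q(\zeta_n).$$

\subsection{Tate modules}\label{sub1}
For an abelian variety $X$, let $T(X)$ be its $2$-adic Tate module and $V(X)=T(X)\otimes_{\Z_2}\Q_2$. Thus $T(X)$ is free of rank $2\dim X$ over $\Z_2$, and $T(X)/2T(X)=X[2]$. The natural map
\begin{equation}\label{inj}
\Hom^0(X,Y)\otimes_\Q\Q_2\longrightarrow\Hom_{\Q_2}(V(X),V(Y))
\end{equation}
is injective \cite[\S19, Th. 3]{Mumford}. We identify elements of $\Hom^0(X,Y)$ with the linear maps they induce.

If $X$ and $Y$ are defined over $K$, then each $s\in\Gal(K)$ acts on $T(X)$ and $T(Y)$, by operators that we call $s_X$ and $s_Y$. Every $\phi\in\Hom^0(X,Y)$ has a Galois conjugate ${}^s\phi\in\Hom^0(X,Y)$, and by its definition
\begin{equation}\label{conj}
{}^s\phi\circ s_X=s_Y\circ\phi .
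\end{equation}

\subsection{Points of order $2$}\label{sub2}
Let $f\in K[x]$ be separable of degree $n$ and $X=J(C_f)$. The $\F_2$-space $X[2]$ is spanned by the divisor classes $P_\alpha=[(\alpha,0)-\infty]$, $\alpha\in\RR_f$, subject to the single relation $\sum_\alpha P_\alpha=0$ \cite[Ch. IIIa, \S2]{Tata}. The Galois action is $sP_\alpha=P_{s\alpha}$. So if $\sigma\in\Gal(K)$ acts on $\RR_f$ as an $n$-cycle, then
\begin{equation}\label{cyc}
X[2]\cong\F_2[t]/(\Phi),\quad\text{with $\sigma$ acting as $t$.}
\end{equation}

Both theorems rest on the following lemma.

\begin{lem}\label{sylow}
Let $f,h\in K[x]$ be separable of degree $n$, with $f$ irreducible and $h$ reducible. Put $X=J(C_f)$ and $Y=J(C_h)$. Then some $\sigma\in\Gal(K)$ acts on $\RR_f$ as an $n$-cycle and satisfies
$$\sigma_Y=1,\qquad\Phi(\sigma_X)=0.$$
\end{lem}

\begin{rem}
The principle behind the lemma, that an operator of odd order is controlled by its reduction modulo $2$, goes back to Minkowski. Galois elements acting on a Tate module through automorphisms of an abelian variety are familiar from the theory of potential good reduction \cite{ST}. Galois elements with characteristic polynomial $\Phi$ also occur in Goodman's work \cite{Goodman} on endomorphism algebras.
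\end{rem}

\subsection{Auxiliary results for Theorem \ref{SS}}
We quote three classical theorems.

\smallskip\noindent
{\sl Poincar\'e} \cite[\S19]{Mumford}. An abelian variety is isogenous to a product of simple ones, which are unique up to isogeny and order. If $A$ is simple, then $\End^0(A)$ is a division algebra, and $\Hom(A,B)=0$ for every simple $B$ not isogenous to $A$.

\smallskip\noindent
{\sl Albert} \cite[\S21, Th. 2]{Mumford}. If $A$ is simple and $\End^0(A)$ has center $\Q$, then $\dim_\Q\End^0(A)$ is $1$ or $4$.

\smallskip\noindent
{\sl Deuring} (\cite{Deuring}; see \cite[\S42.1]{Voight}). If $A$ is an elliptic curve with $\dim_\Q\End^0(A)=4$, then $p=\fchar(K)>0$, the curve $A$ is supersingular, and $\End^0(A)\otimes\Q_p$ is a division algebra. Any two supersingular elliptic curves over $\bar K$ are isogenous.

\begin{rem}\label{max}
Let $B\ne0$ be an abelian variety and let $c\in\End^0(B)$ satisfy $\Phi(c)=0$. By \eqref{inj}, the minimal polynomial of $c$ on $V(B)$ is $\Phi$. Hence $\dim B\ge g$. If $\dim B=g$, then $V(B)$ is a cyclic $\Q_2[c]$-module, so the centralizer of $c$ in $\End_{\Q_2}(V(B))$ has dimension $n-1$. By \eqref{inj} again, the centralizer of $c$ in $\End^0(B)$ is then $\Q[c]$.
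\end{rem}

The first of the next two lemmas is well known \cite{Klemm,Mori}.

\begin{lem}\label{double}
Let $f\in K[x]$ be separable of degree $n$ with $\Gal(f)$ doubly transitive. Then $0$ and $1$ are the only endomorphisms of the Galois module $J(C_f)[2]$.
\end{lem}

\begin{lem}\label{parity}
Let $p\ne n$ be a prime and $D$ a $4$-dimensional $\Q$-algebra such that $D\otimes\Q_p$ is a division algebra. If $\Phi(c)=0$ for some $c\in\Mat_g(D)$, then $p$ has even order in $(\Z/n\Z)^*$.
\end{lem}

The second is \cite[Lemma 2.7]{ZI}, for which we give a different proof.

\section{Isogenous hyperelliptic jacobians: proofs}\label{proofs}

In this section $X=J(C_f)$ and $Y=J(C_h)$.

\begin{proof}[Proof of Theorem \ref{CM}]
Let $\phi:X\to Y$ be an isogeny and take $\sigma$ as in Lemma \ref{sylow}. The conjugate ${}^\sigma\phi$ is also an isogeny. Since $\sigma_Y=1$, formula \eqref{conj} gives
\begin{equation}\label{key}
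\sigma_X=({}^\sigma\phi)^{-1}\circ\phi\ \in\ \End^0(X).
\end{equation}
Since $\Phi(\sigma_X)=0$, the subalgebra $\Q[\sigma_X]$ of $\End^0(X)\cong\End^0(Y)$ is isomorphic to $\Q(\zeta_n)$, whose degree is $n-1=2\dim X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SS}]
The two alternatives exclude each other, because all supersingular elliptic curves are isogenous. Suppose that (1) fails. Then $X$ and $Y$ have a common simple isogeny factor $A$. Put $D=\End^0(A)$.

By linear disjointness, each of $f,h$ stays irreducible over the splitting field of the other. Lemma \ref{sylow}, applied over these two fields, provides $\sigma,\tau\in\Gal(K)$ that act as $n$-cycles on $\RR_f$ and $\RR_h$ respectively, with
$$\sigma_Y=1,\quad\Phi(\sigma_X)=0;\qquad\tau_X=1,\quad\Phi(\tau_Y)=0.$$

\smallskip\noindent
{\bf Step 1.} {\sl Both $X$ and $Y$ are isogenous to $A^m$, for some $m\ge1$.}

Let $m$ be the multiplicity of $A$ in $X$. Then $M=\Hom^0(A,X)$ is a right $D$-space of dimension $m$. Since $A$ is a factor of $Y$, each element of $M$ has the form $\psi\iota$ with $\iota\in\Hom^0(A,Y)$ and $\psi\in\Hom^0(Y,X)$. By \eqref{conj},
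$$\sigma_X\psi\iota={}^\sigma\psi\,\sigma_Y\,\iota={}^\sigma\psi\,\iota\in M.$$
Thus $\sigma_X$ acts on $M$ and gives a root of $\Phi$ in $\End_D(M)\cong\Mat_m(D)=\End^0(A^m)$. By Remark \ref{max}, $\dim A^m\ge g$, so $X$ is isogenous to $A^m$. The same argument with $\tau$ shows that $Y$ is isogenous to a power of $A$, and the exponents agree because $\dim X=\dim Y$.

In particular, $X$ and $Y$ are isogenous. By \eqref{key}, $\sigma_X\in\End^0(X)$, and likewise $\tau_Y\in\End^0(Y)$.

\smallskip\noindent
{\bf Step 2.} {\sl The center of $D$ is $\Q$.}

We bound the center by reducing it modulo $2$, a device used for endomorphism rings in \cite{Mori} and \cite[Sect. 1]{Z05}. Let $E$ be the center of $\End^0(X\times Y)\cong\Mat_{2m}(D)$. It is a number field, isomorphic to the center of $D$, and $\Gal(K)$ acts on $E$ and on its ring of integers $\OO$. Each $z\in E$ commutes with the projections onto $X$ and $Y$, so $z=(z_X,z_Y)$ with $z_X$ central in $\End^0(X)$ and $z_Y$ central in $\End^0(Y)$.

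By Remark \ref{max}, $z\mapsto z_X$ embeds $E$ in $\Q[\sigma_X]\cong\Q(\zeta_n)$. It therefore embeds $\OO$ in the ring of integers $\Z[\sigma_X]$, which preserves $T(X)$. We obtain maps
$$\OO/2\OO\longrightarrow\Z[\sigma_X]/2\Z[\sigma_X]\longrightarrow\End_{\F_2}(X[2]).$$
The first is injective, since $z/2$ is an algebraic integer whenever $z_X/2$ is. The second is injective by \eqref{cyc}. The composite is Galois-equivariant, since $({}^sz)_X=s_Xz_Xs_X^{-1}$ by \eqref{conj}. Using $\tau_Y$, we get in the same way an equivariant embedding of $\OO/2\OO$ in $\End_{\F_2}(Y[2])$.

Consequently, both $\Gal(K(\RR_f))$ and $\Gal(K(\RR_h))$ act trivially on $\OO/2\OO$. These open subgroups generate $\Gal(K)$, because $K(\RR_f)\cap K(\RR_h)=K$. So the image of $\OO/2\OO$ in $\End_{\F_2}(X[2])$ commutes with all of $\Gal(K)$. By Lemma \ref{double}, $[E:\Q]=\dim_{\F_2}\OO/2\OO=1$.

\smallskip\noindent
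{\bf Step 3.} {\sl Alternative (2) holds.}

By Albert's theorem, $\dim_\Q D=d^2$ with $d\le2$. The element $\sigma_X$ of $\End^0(X)\otimes\C\cong\Mat_{md}(\C)$ has minimal polynomial $\Phi$, so
$$2m\dim A=\deg\Phi\le md\le2m.$$
Hence $\dim A=1$, $d=2$ and $m=g$. By Deuring's theorem, $p=\fchar(K)>0$, the curve $A$ is supersingular, and $D\otimes\Q_p$ is a division algebra. So $X$ and $Y$ are supersingular. If $p\ne n$, we apply Lemma \ref{parity} to $\sigma_X\in\End^0(X)\cong\Mat_g(D)$.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{aux}

\begin{proof}[Proof of Lemma \ref{sylow}]
Let $S$ be a Sylow pro-$n$ subgroup of $\Gal(K)$. Its image in $\Gal(f)$ is a Sylow $n$-subgroup \cite[Ch. I, \S1.4]{SerreGC}, which is nontrivial because $\Gal(f)$ is transitive. Choose $\sigma\in S$ acting nontrivially on $\RR_f$. A permutation of $n$ letters whose order is a power of $n$ is either an $n$-cycle or the identity. So $\sigma$ is an $n$-cycle on $\RR_f$, and it is the identity on $\RR_h$ because $h$ is reducible.

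Hence $\sigma_Y$ and $\sigma_X^n$ are congruent to $1$ modulo $2$. For each $k\ge1$, their orders modulo $2^k$ are powers of $2$, since the kernel of $\GL_{2g}(\Z/2^k\Z)\to\GL_{2g}(\F_2)$ is a $2$-group. These orders are also powers of $n$, since $\sigma\in S$. Therefore
$$\sigma_Y=1,\qquad(\sigma_X-1)\Phi(\sigma_X)=\sigma_X^n-1=0.$$
Finally, $\Phi(1)=n$ is odd, so by \eqref{cyc} the operator $\sigma_X-1$ is invertible modulo $2$. It is therefore invertible, and $\Phi(\sigma_X)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{double}]
Fix $\alpha\in\RR_f$. Each point of $J(C_f)[2]$ equals $\sum_{\beta\in I}P_\beta$ for a unique subset $I$ of $\RR_f\setminus\{\alpha\}$. The stabilizer of $\alpha$ is transitive on $\RR_f\setminus\{\alpha\}$, so it fixes only the points $0$ and $\sum_{\beta\ne\alpha}P_\beta=P_\alpha$. An equivariant endomorphism thus sends $P_\alpha$ to $0$ or to $P_\alpha$. As the conjugates of $P_\alpha$ span $J(C_f)[2]$, the endomorphism is $0$ or $1$.
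\end{proof}

\begin{proof}[Proof of Lemma \ref{parity}]
The matrix $c$ acts on the space of columns $N=D^g$ and commutes with right multiplication by $D$. Since $\dim_\Q N=4g=2(n-1)$, we have $N\cong(\Q[t]/(\Phi))^2$, with $c$ acting as $t$.

Let $r$ be the order of $p$ modulo $n$. Over $\Q_p$ the polynomial $\Phi$ is a product of distinct irreducible factors of degree $r$ \cite[Ch. IV, \S4, Prop. 16]{SerreLF}. If $\Psi$ is one of them, the kernel of $\Psi(c)$ on $N\otimes\Q_p$ has dimension $2r$ over $\Q_p$. This kernel is also a right vector space over the $4$-dimensional division algebra $D\otimes\Q_p$. Hence $4$ divides $2r$.
\end{proof}

\end{document}
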